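\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Lyapunov exponents beyond the linear bound]{Lyapunov exponents beyond the linear bound for derived from Anosov diffeomorphisms}
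\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa and Tahzibi proved that the sum of the strong unstable Lyapunov exponents of a volume preserving derived from Anosov diffeomorphism of $\T^d$ is at most that of its linearization, if the two maps are joined by a path of partially hyperbolic diffeomorphisms. On $\T^3$ no path is needed. We show that without the path the inequality is false in every dimension $d\geq 4$. There are Anosov counterexamples for all dimensions of the three bundles with center of dimension at least two, while for Anosov diffeomorphisms with one-dimensional center we prove the inequality with no path. For $d\geq 6$ there is no bound at all: every automorphism of $\T^d$, including the identity, is isotopic to volume preserving partially hyperbolic diffeomorphisms with arbitrarily large unstable exponent.
\end{abstract}

\maketitle

%----------------------------------------------------------
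\section{Introduction}
%----------------------------------------------------------

The Lyapunov exponents of an automorphism $A$ of the torus $\T^d=\R^d/\Z^d$ are the logarithms $\lambda_1(A)\geq\cdots\geq\lambda_d(A)$ of the moduli of its eigenvalues. For a volume preserving diffeomorphism $f$ homotopic to $A$ the exponents exist almost everywhere, by Oseledets' theorem, and the flexibility program of J. Bochi, A. Katok and F. Rodriguez Hertz \cite{BKR} asks to what extent they are restricted by $A$. When $f$ is Anosov there is one classical restriction. The two maps have the same topological entropy, so Pesin's formula bounds the sum of the positive exponents of $f$ by that of $A$. It is natural to look for the same restriction on the strong bundles of a partially hyperbolic diffeomorphism. (Definitions are in Section \ref{s:statements}.)

\begin{problem}\label{problem}
Let $f$ be a $C^2$ volume preserving partially hyperbolic diffeomorphism of $\T^d$, with stable and unstable bundles of dimensions $d_s$ and $d_u$, homotopic to an Anosov automorphism $A$. Do the inequalities
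\begin{equation}\label{bound}
\sum_{i=1}^{d_u}\lambda^u_i(f,x)\leq\sum_{i=1}^{d_u}\lambda_i(A)
\qquad\text{and}\qquad
\sum_{i=1}^{d_s}\lambda^s_i(f,x)\geq\sum_{i=d-d_s+1}^{d}\lambda_i(A)
\end{equation}
hold for almost every $x$?
\end{problem}

For $d=3$ the answer is yes. This is due to F. Micena and A. Tahzibi \cite{MT}, and it rests on the quasi-isometry of the strong foliations (see \cite{HP} for the pointwise setting). J. S. Costa and A. Tahzibi \cite{CT} proved \eqref{bound} in any dimension when $f$ is joined to $A$ by a path of partially hyperbolic diffeomorphisms, and also when the strong bundles are transverse to fixed linear subspaces. Their proof uses results of M. Rold\'an \cite{Ro} and R. Saghin \cite{Sa} on closed forms which do not degenerate on the unstable bundle. Recently T. Humbert \cite{Hu} constructed Margulis measures and computed the unstable entropy for Anosov diffeomorphisms with expanding center, again for $d=3$ or in the presence of such a path. The path hypothesis goes back to T. Fisher, R. Potrie and M. Sambarino \cite{FPS}.

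In the opposite direction, P. Carrasco and R. Saghin \cite{CS} raised the top exponent of an Anosov diffeomorphism of $\T^3$ above the linear one, at the price of destroying the strong unstable bundle. They also raised the metric entropy of a partially hyperbolic diffeomorphism of $\T^4$, by creating a positive center exponent. Neither construction gives a counterexample to \eqref{bound}, and their flexibility question for partially hyperbolic maps \cite[Question 3]{CS} takes these inequalities as constraints.

Here we show that the answer to Problem \ref{problem} is negative for every $d\geq4$. The counterexamples are smooth and Anosov, and they exist whenever the center has dimension at least two (Theorem \ref{thA}). Among Anosov diffeomorphisms this condition on the center is optimal (Theorem \ref{thC}). For $d\geq6$ the homotopy class gives no bound whatsoever on the strong exponents (Theorem \ref{thB}).

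The unstable cones of our examples are defined by a $1$-form which is not closed. The main step is the construction of a $1$-form on $\T^3$ which is positive on a whole path of linear flows, once they are suitably conjugated, even if the path joins a flow to its opposite (Theorem \ref{key}). We use the corrugations of J. Nash and N. Kuiper \cite{Na,Ku,Gr}. They are made volume preserving by flowing along divergence free fields, as in \cite{MS}, and oscillations of frequency $n$ are localized at scale $n^{-1/2}$, as in \cite{Do}. The idea of producing partial hyperbolicity by composing maps with transverse cones comes from \cite{BGHP}, and that of composing a strongly hyperbolic automorphism with a large deformation along its leaves appears in \cite{CS}.

%----------------------------------------------------------
\section{Definitions and Statements of Results}\label{s:statements}
%----------------------------------------------------------

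\begin{definition}
A diffeomorphism $f$ of $\T^d$ is partially hyperbolic if there are a continuous $Df$-invariant splitting $T\T^d=E^s\oplus E^c\oplus E^u$, with $E^s$ and $E^u$ nontrivial, and a Riemannian metric such that
$$
\|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|,\qquad \|Df\,v^s\|<1<\|Df\,v^u\|
$$
for all $x$ and all unit vectors $v^\sigma\in E^\sigma(x)$, $\sigma\in\{s,c,u\}$. We put $d_\sigma=\dim E^\sigma$ and write $f\in Ph_{d_s,d_u}(\T^d)$.
\end{definition}

The \emph{linearization} of $f$ is the matrix $A\in GL(d,\Z)$ by which it acts on $\pi_1(\T^d)$. A partially hyperbolic $f$ is \emph{derived from Anosov} (DA) if $A$ is hyperbolic. We denote Lebesgue measure by $m$, and call $f$ \emph{conservative} if it preserves $m$. At an Oseledets regular point $x$, the exponents along $E^\sigma$, repeated according to multiplicity, are denoted by $\lambda_i^\sigma(f,x)$. Their sum is $\lim\frac1n\log|\det Df^n|_{E^\sigma(x)}|$.

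\subsection{Lyapunov exponents of partially hyperbolic diffeomorphisms}

Our starting point is the first main theorem of Costa and Tahzibi.

\begin{theorem}[\cite{CT}]\label{thCT}
Let $f\in Ph_{d_s,d_u}(\T^d)$ be a $C^2$ conservative DA diffeomorphism which is joined to its linearization by a path in $Ph_{d_s,d_u}(\T^d)$. Then \eqref{bound} holds $m$-almost everywhere.
\end{theorem}

The path cannot be dispensed with, nor replaced by a path of Anosov diffeomorphisms.

\begin{maintheorem}\label{thA}
Let $d_s,d_u\geq1$, $d_c\geq2$, $d=d_s+d_c+d_u$ and $L>0$. There are a hyperbolic matrix $A\in SL(d,\Z)$ and a $C^\infty$ conservative Anosov diffeomorphism $f$, both in $Ph_{d_s,d_u}(\T^d)$, such that $f$ is isotopic to $A$ through conservative Anosov diffeomorphisms and
$$
\sum_{i=1}^{d_u}\lambda^u_i(f,x)\geq L+\sum_{i=1}^{d_u}\lambda_i(A)
$$
at every regular point $x$.
\end{maintheorem}

The estimate comes from a pointwise bound on the unstable Jacobian. So it also holds for the volume growth of unstable discs, that is, for the unstable topological entropy, and the formula for this entropy in \cite{Hu} needs the path hypothesis as well. Passing to inverses gives counterexamples to the stable inequality.

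In Theorem \ref{thA} the matrix depends on $L$. From dimension six on, it can be prescribed.

\begin{maintheorem}\label{thB}
Let $d\geq6$, $A\in GL(d,\Z)$ and $L>0$. There is a $C^\infty$ conservative diffeomorphism $f\in Ph_{1,1}(\T^d)$, isotopic to $A$, such that in the flat metric
$$
\|Df|_{E^u(x)}\|\geq e^{L}\quad\text{and}\quad\|Df|_{E^s(x)}\|\leq e^{-L}\qquad\text{for all }x\in\T^d.
$$
In particular $\lambda^u(f,x)\geq L$ and $\lambda^s(f,x)\leq-L$ at every regular point.
\end{maintheorem}

Thus both inequalities in \eqref{bound} fail at once in every Anosov homotopy class of $\T^d$, $d\geq 6$. By Pesin's formula, the metric entropy of conservative DA diffeomorphisms is unbounded in each of these classes. The choice $A=\id$ gives partially hyperbolic diffeomorphisms isotopic to the identity. On $\T^3$ these do not exist, by a theorem of D. Burago and S. Ivanov \cite{BI}.

\subsection{Lyapunov exponents of Anosov systems with one-dimensional center}

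For Anosov diffeomorphisms, Theorem \ref{thA} leaves only the case $d_c=1$. There the path hypothesis can be removed.

\begin{maintheorem}\label{thC}
Let $f\in Ph_{d_s,d_u}(\T^d)$ be a $C^2$ conservative Anosov diffeomorphism with $d_c=1$ and linearization $A$. Then \eqref{bound} holds $m$-almost everywhere.
\end{maintheorem}

Theorems \ref{thA} and \ref{thC}, together with the three-dimensional result quoted above, give the following.

\begin{corollary}
Let $d\geq3$.
\begin{enumerate}
\item The inequalities \eqref{bound} hold for all $C^2$ conservative DA diffeomorphisms of $\T^d$ if and only if $d=3$.
\item Let $d=d_s+d_c+d_u$ with $d_s,d_c,d_u\geq1$. They hold for all $C^2$ conservative Anosov diffeomorphisms in $Ph_{d_s,d_u}(\T^d)$ if and only if $d_c=1$.
\end{enumerate}
\end{corollary}

Two questions are not settled here. One is Problem \ref{problem} for diffeomorphisms with $d_c=1$ and $d\geq4$ which are not Anosov. The other is whether Theorem \ref{thB} holds for $d=4,5$.

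\subsection{Cone fields}

For a vector $Y$ and a covector $\alpha$, we write $Y\otimes\alpha$ for the linear map $v\mapsto\alpha(v)Y$. Domination will be obtained from the following form of the cone criterion.

\begin{proposition}\label{cone}
Let $C\geq1$, $C'=8C^4$, $0<\varepsilon<1/C'$ and $\sigma>0$. Let $f$ be a homeomorphism of $\T^d$ and $M\colon\T^d\to GL(l,\R)$ a continuous cocycle over $f$. Suppose that
$$
M(x)=\sigma\big(Y(x)\otimes\alpha_x+R(x)\big),
$$
where $Y$ and $\alpha$ are continuous and
$$
|Y|\leq C,\qquad |\alpha|\leq C,\qquad|\alpha_{f(x)}(Y(x))|\geq 1/C,\qquad\|R\|\leq\varepsilon .
$$
Then there is a continuous invariant splitting $\R^l=E(x)\oplus F(x)$ with $\dim F=1$ and
$$
\|M(x)|_{F(x)}\|\geq\sigma/C',\qquad\|M(x)|_{E(x)}\|\leq C'\varepsilon\sigma\qquad\text{for all }x.
$$
\end{proposition}

\begin{proof}
We may take $\sigma=1$. Put $\mathcal C_t(x)=\{v:|\alpha_x(v)|\geq t|v|\}$, $t=2C^2\varepsilon$ and $t'=1/(4C^2)$, so that $t<t'<\min|\alpha|$. For $v\in\mathcal C_t(x)$ we have
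$$
|\alpha_{f(x)}(Mv)|\geq\frac{|\alpha_x(v)|}{2C},\qquad|Mv|\leq2C|\alpha_x(v)|.
$$
Hence $M(x)\mathcal C_t(x)\subset\mathcal C_{t'}(f(x))$. By the cone criterion (see \cite{CP} or \cite[Appendix B]{BDV}), such a strictly invariant cone field contains a continuous invariant line field $F$, and there is a continuous invariant hyperplane field $E$ with $E\cap\mathcal C_t=\{0\}$. By invariance $F\subset\mathcal C_{t'}$, so $|Mv|\geq t'|v|/(2C^2)=|v|/C'$ on $F$. On $E$ we have $|Mv|\leq(Ct+\varepsilon)|v|\leq C'\varepsilon|v|$.
\end{proof}

%----------------------------------------------------------
\section{Proof of Results}
%----------------------------------------------------------

Theorems \ref{thA} and \ref{thB} both come from the next statement. We regard vectors of $\R^3$ as constant vector fields on $\T^3$, and $h_*X$ is the push-forward of the field $X$ by $h$.

\begin{theorem}\label{key}
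Let $v\colon[0,\Theta]\to\R^3\setminus\{0\}$ be a smooth path. There are a smooth isotopy $(h_t)_{t\in[0,\Theta]}$ of conservative diffeomorphisms of $\T^3$, with $h_0=\id$, and a smooth $1$-form $\alpha$ such that
\begin{equation}\label{positive}
\alpha\big((h_t)_*v(t)\big)>0\quad\text{on }\T^3,\text{ for every }t\in[0,\Theta].
\end{equation}
Moreover, the isotopy is generated by $\curl\Xi_t$ for a smooth family $\Xi_t$ of vector fields on $\T^3$.
\end{theorem}

We need some preparation. Let $S$ be the unit sphere of some $\CC^l$. For a smooth map $\Phi$ depending on $s\in S$, and possibly on other variables, put
$$
\dot\Phi(s)=\frac{d}{dt}\Big|_{t=0}\Phi(e^{it}s).
$$
A vector valued $\Phi$ has \emph{zero mean} if $\int_0^{2\pi}\Phi(e^{it}s)\,dt=0$ for all $s$. In that case $\Phi=\dot\Psi$, where $\Psi(s)=\frac1{2\pi}\int_0^{2\pi}t\,\Phi(e^{it}s)\,dt$ is smooth and again has zero mean. All error terms below are uniform over the compact manifolds involved.

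\begin{definition}
A phase sequence for a smooth $1$-form $\beta$ on $\T^3$ is a sequence of smooth maps $u_n\colon\T^3\to S$ such that
$$
Du_n=in\,u_n\otimes\beta+O(n^{1/2}),\qquad D^2u_n=-n^2\,u_n\otimes\beta\otimes\beta+O(n^{3/2}).
$$
\end{definition}

If $\Phi$ is smooth on $\T^3\times S$, the chain rule then gives
\begin{equation}\label{chain}
\begin{aligned}
D\big[\Phi(x,u_n(x))\big]&=n\,\dot\Phi(x,u_n(x))\otimes\beta+O(n^{1/2}),\\
D^2\big[\Phi(x,u_n(x))\big]&=n^2\,\ddot\Phi(x,u_n(x))\otimes\beta\otimes\beta+O(n^{3/2}).
\end{aligned}
\end{equation}
A constant form $a\in(2\pi\Z)^3$ has the phase sequence $e^{ina(x)}$, with values in $S^1$. With a larger sphere, the form need not even be closed.

\begin{lemma}\label{phase}
Every smooth $1$-form $\beta$ on $\T^3$ has a phase sequence with values in $S^{15}\subset\CC^8$.
\end{lemma}

\begin{proof}
Take a smooth real function $\rho$ with support in $(-1,1)^3$ and $\sum_{k\in\Z^3}\rho(x-k)^2=1$. Let $q$ be an even integer in $[\sqrt n,\sqrt n+2]$. Index the coordinates of $\CC^8$ by $j\in\{0,1\}^3$ and put
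$$
u_{n,j}(x)=\sum_{k\in j+2\Z^3}\rho(qx-k)\exp\big(in\,\beta_{k/q}(x-k/q)\big).
$$
This is $\Z^3$-periodic because $q$ is even. The terms of each sum have disjoint supports, so $|u_n|=1$. On the support of the term of index $k$ we have $\beta_{k/q}=\beta_x+O(n^{-1/2})$, and the derivatives of order $r$ of $\rho(qx-k)$ are $O(n^{r/2})$. Both estimates follow by differentiation.
\end{proof}

\begin{lemma}\label{g}
There is a smooth nowhere vanishing function $g\colon S^{15}\to\CC$ with zero mean. It can be written as $g=|g|e^{i\psi}$ with $\psi\colon S^{15}\to[2\pi,\infty)$ smooth.
\end{lemma}

\begin{proof}
Let $\phi(s)=\re(s_1+s_2^2+\cdots+s_8^8)$ and $I_\lambda(s)=\frac1{2\pi}\int_0^{2\pi}e^{i\lambda\phi(e^{it}s)}dt$. For a given $s$, the function $t\mapsto\phi(e^{it}s)$ is a nonconstant trigonometric polynomial. Remove open intervals of total length $\pi/2$ around its finitely many critical points, and integrate by parts on the rest. This gives $|I_\lambda|\leq\frac14+O(1/\lambda)$, uniformly on a neighborhood of $s$. By compactness, $|I_\lambda|\leq\frac12$ on $S^{15}$ for some large $\lambda$. Since $I_\lambda(e^{it}s)=I_\lambda(s)$, we can take $g=e^{i\lambda\phi}-I_\lambda$. The argument of $g$ has a smooth real lift because the sphere is simply connected, and we add to it a large multiple of $2\pi$.
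\end{proof}

The functions $g$ and $\psi$ are fixed from now on. Note that they do not depend on any $1$-form.

\begin{proposition}\label{corr}
Let $\beta$ be a nowhere vanishing smooth $1$-form on $\T^3$, with a phase sequence $u_n\colon\T^3\to S$. Let $W\colon\T^3\times S\to\R^3$ be smooth, with zero mean and $\beta_x(W(x,s))=0$. Put $w_n(x)=W(x,u_n(x))$. There are smooth divergence free vector fields $U_n$ whose flows $G_n^\tau$ satisfy, as $n\to\infty$,
\begin{align}
DG_n^\tau&=\id+\tau\,w_n\otimes\beta+o(1),\label{DG}\\
(G_n^\tau)_*X&=X+\tau\beta(X)\,w_n+o(1).\label{pushG}
\end{align}
The errors are uniform for $\tau$ in a bounded interval and $X$ in a compact set of continuous vector fields.
\end{proposition}

\begin{proof}
Identify covectors with vectors. Choose $\Phi$ with $\ddot\Phi=(W\times\beta)/|\beta|^2$, so that $\beta\times\ddot\Phi=W$, and put
$$
U_n(x)=n^{-2}\curl\big[\Phi(x,u_n(x))\big].
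$$
By \eqref{chain},
$$
U_n=n^{-1}\beta\times\dot\Phi+O(n^{-3/2}),\qquad DU_n=w_n\otimes\beta+O(n^{-1/2}).
$$
In particular $U_n=O(n^{-1})$ and $\beta(U_n)=O(n^{-3/2})$, whence $Du_n(U_n)=O(n^{-1/2})$. So in bounded time both $x$ and $u_n(x)$ change by $o(1)$ along the flow, and then so does $w_n(x)$. The variational equation becomes
$$
\partial_\tau DG_n^\tau(x)=\big(w_n(x)\otimes\beta_x+o(1)\big)DG_n^\tau(x).
$$
The matrix $w_n(x)\otimes\beta_x$ is bounded and has square zero, so Gronwall's inequality gives \eqref{DG}. Formula \eqref{pushG} follows, since $X$, $\beta$ and $w_n$ change by $o(1)$ between $x$ and $G_n^\tau(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Consider smooth paths $(h_r,t_r)_{r\in[0,1]}$, where $h_r$ is a conservative diffeomorphism of $\T^3$ and $t_r$ is nondecreasing from $t_0=0$ to $t_1=T$. We do not require $h_0=\id$. Call the path \emph{admissible up to $T$} if some continuous $1$-form is everywhere positive on all the fields
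$$
X_r=(h_r)_*v(t_r).
$$
By compactness the form can be taken smooth. Admissibility is preserved if all the $h_r$ are composed on the left with one conservative diffeomorphism. A constant path is admissible up to $0$.

Divide $[0,\Theta]$ into finitely many intervals $[T,T']$, for each of which some constant form $a\in(2\pi\Z)^3$ is positive on $v([T,T'])$. We show that a path admissible up to $T$ gives a path admissible up to $T'$. We may assume that $h_1=\id$. Let $\beta$ be a smooth form positive on the $X_r$, and put $\bar v=v(T)$. Then $\beta(\bar v)>0$ and $a(\bar v)>0$.

Let $P\colon\R^3\to\CC$ be a real linear map with kernel $\R\bar v$. It is an isomorphism on $\ker a$ and on each $\ker\beta_x$. We apply Proposition \ref{corr} twice. The first time we use $\beta$, the phase sequence $u_n$ of Lemma \ref{phase}, and
$$
W(x,s)\in\ker\beta_x,\qquad PW(x,s)=g(s).
$$
This gives $w=w_n$ and $G^\tau=G_n^\tau$. Let $\kappa=2.40\ldots$ be the first positive zero of the Bessel function $J_0$, so that $\kappa<\pi$ and $\int_0^{2\pi}e^{i\kappa\sin t}dt=0$. The second time $n$ is fixed, and we use $a$, the phase sequence $e^{in'a(x)}$ indexed by $n'$, and
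$$
W'(x,e^{it})\in\ker a,\qquad PW'(x,e^{it})=g(u_n(x))\,e^{i\kappa\sin t}.
$$
This gives a field $w'$ and a flow $\bar G^\tau$. The fields $w$ and $w'$ are bounded independently of $n$ and $n'$.

The unit complex number
$$
\zeta(x)=\exp\Big(i\psi(u_n(x))+\frac{i\kappa}2\sin(n'a(x))\Big)
$$
makes an angle at most $\kappa/2<\pi/2$ with each of $Pw(x)$ and $Pw'(x)$. So the form $\re(\bar\zeta P)$ vanishes on $\bar v$ and is at least $\cos(\kappa/2)\min|g|$ on $w$ and on $w'$. Put $\gamma=\re(\bar\zeta P)+\delta a$ with $\delta>0$ small. We can choose $\delta$ and $c>0$, independent of $n$ and $n'$, such that
\begin{equation}\label{gamma}
\gamma(\bar v)\geq c,\qquad\gamma(w)\geq c,\qquad\gamma(w')\geq c,\qquad|\gamma|\leq1/c.
\end{equation}

For $K>0$, concatenate the four paths below. The last column gives the corresponding vector fields, up to the error in \eqref{pushG}.
$$
\begin{array}{lll}
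(G^K\circ h_r,\ t_r),\quad&r\text{ from }0\text{ to }1,\qquad&X_r+K\beta(X_r)\,w;\\[3pt]
(G^\tau,\ T),&\tau\text{ from }K\text{ to }0,&\bar v+\tau\beta(\bar v)\,w;\\[3pt]
(\bar G^\tau,\ T),&\tau\text{ from }0\text{ to }K,&\bar v+\tau a(\bar v)\,w';\\[3pt]
(\bar G^K,\ t),&t\text{ from }T\text{ to }T',&v(t)+Ka(v(t))\,w'.
\end{array}
$$
The functions $\beta(X_r)$ and $a(v(t))$ have positive minima. By \eqref{gamma} there is $K$, independent of $n$ and $n'$, such that $\gamma\geq c$ on every field of the last column. Now choose $n$, and then $n'$, so that all errors are smaller than $c^2/2$. Then $\gamma$ is positive on the true fields. After a reparametrization which makes it smooth at the junctions, the concatenation is admissible up to $T'$.

By induction there is a path admissible up to $\Theta$. For small $\varepsilon>0$ it stays admissible when $t_r$ is replaced by $(1-\varepsilon)t_r+\varepsilon\Theta r$, which is a diffeomorphism onto $[0,\Theta]$. So we can use $t$ as the parameter. Composing on the left with $h_0^{-1}$, we obtain \eqref{positive} with $h_0=\id$.

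For the last assertion, lift the isotopy to $\tilde h_t$ with $\tilde h_0=\id$, and let $c_t=\int_{\T^3}(\tilde h_t(x)-x)\,dx$. Replacing $h_t(x)$ by $h_t(x-c_t)$ does not change $(h_t)_*v(t)$ and makes this integral zero. The generator $Z_t=(\partial_th_t)\circ h_t^{-1}$ then has zero divergence and zero integral. Hence $Z_t=\curl\Xi_t$ with $\Xi_t=\curl(-\Delta)^{-1}Z_t$.
\end{proof}

We will use Theorem \ref{key} as follows. Given a basis $e_1,e_2,e_3$ of $\R^3$, put $\Theta=\max\psi+\pi$ and take a smooth nowhere vanishing path with
\begin{equation}\label{path}
v(0)=e_3,\qquad v(t)=\cos t\;e_1+\sin t\;e_2\quad\text{for }\pi\leq t\leq\Theta.
\end{equation}
In the next two subsections $h_t$, $\Xi_t$ and $\alpha$ are given by Theorem \ref{key} for this path, and $u_n\colon\T^3\to S^{15}$ is a phase sequence for $\alpha$. Since $h_0=\id$, we have $\alpha(e_3)>0$.

\subsection{Proof of Theorem \ref{thA}}

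The example has the form $f=\hat h\circ A\circ\hat G$, where $\hat G$ and $\hat h$ move points along a three-dimensional subspace $V$ expanded by $A$. The map $\hat G$ stretches the cone defined by $\alpha$ by a large factor $K$, and sends it close to a rapidly oscillating direction. Then $A$ turns this into a direction which varies slowly along $V$. Finally $\hat h$ brings it back into the cone, at a cost which does not depend on $K$.

\smallskip
\textbf{Step 1: The subspace $V$.}
Take a totally real number field of degree $d$. Its totally positive units act by multiplication on the ring of integers, which we identify with $\Z^d$. This gives a subgroup $\mathcal A\subset SL(d,\Z)$ and a basis $e_1,\dots,e_d$ of $\R^d$ such that $Ae_j=\nu_j(A)e_j$, with $\nu_j(A)>0$, for all $A\in\mathcal A$. By Dirichlet's unit theorem, the vectors $(\log\nu_j(A))_j$ form a lattice in the hyperplane of vectors with sum zero. So there is $C_0$ such that every point of this hyperplane is within $C_0$ of the lattice, in the maximum norm.

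Let $V=\spn(e_1,e_2,e_3)$. Choose three of the standard coordinates so that the corresponding projection $\Pi\colon\R^d\to\R^3$ is injective on $V$. We identify $V$ with Euclidean $\R^3$ by means of $\Pi$, and also write $\Pi\colon\T^d\to\T^3$. We use \eqref{path} with this basis $e_1,e_2,e_3$.

Since $\alpha(e_3)>0$, there is a unique function $\chi$ such that
$$
W(p,s)=\re g(s)\,e_1+\im g(s)\,e_2+\chi(p,s)\,e_3\in\ker\alpha_p\qquad(p\in\T^3,\ s\in S^{15}),
$$
and $W$ has zero mean. Let $B=\operatorname{diag}(b_1,1,b_3)$ in the basis $e_1,e_2,e_3$, with $b_1>1$. We can write $b_1\re g+i\im g=\varrho\,e^{i\vartheta}$, where $\varrho$ and $\vartheta$ are smooth functions on $S^{15}$ with $\varrho\geq|g|$ and $|\vartheta-\psi|<\pi/2$. Then
$$
BW=\varrho\,v(\vartheta)+b_3\,\chi\,e_3 .
$$
By \eqref{positive} and compactness there is $\eta\in(0,1)$, independent of $b_1$, such that for $0<b_3\leq\eta$
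\begin{equation}\label{return}
\alpha_{h_{\vartheta(s)}(p')}\big(Dh_{\vartheta(s)}(p')\,BW(p,s)\big)>0\qquad\text{for all }p,p'\in\T^3,\ s\in S^{15}.
\end{equation}

\smallskip
\textbf{Step 2: The matrices.}
Split $\{4,\dots,d\}$ into sets $J^u$, $J^c$, $J^s$ with $d_u-1$, $d_c-2$ and $d_s$ elements. For $k\geq1$ consider the vector whose first three entries are
$$
2k+2C_0+1,\qquad2k,\qquad2k-2C_0+\log\eta,
$$
whose entries are $3k$ on $J^u$ and $k$ on $J^c$, and whose entries on $J^s$ are equal and make the sum zero. Choose $A_k\in\mathcal A$ whose logarithmic eigenvalues are within $C_0$ of it. We write $A=A_k$, $\nu_j=\nu_j(A_k)$ and $\mu=\nu_2$. Along a subsequence $k\to\infty$, we have $\mu\to\infty$ and
\begin{equation}\label{B}
\mu^{-1}A|_V\longrightarrow B=\operatorname{diag}(b_1,1,b_3),\qquad b_1>1,\quad0<b_3\leq\eta .
\end{equation}
Moreover,
\begin{equation}\label{rates}
\nu_j/\mu\to\infty\ \text{ on }J^u,\qquad\nu_j\to\infty\text{ and }\nu_j/\mu\to0\ \text{ on }J^c,\qquad\nu_j\to0\ \text{ on }J^s .
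\end{equation}
For large $k$ the matrix $A$ is hyperbolic and belongs to $Ph_{d_s,d_u}(\T^d)$. Its $d_u$ largest eigenvalues are $\nu_1$ and the $\nu_j$ with $j\in J^u$. The limit $B$, and with it $\vartheta$, is now fixed.

\smallskip
\textbf{Step 3: The diffeomorphism.}
Three parameters $K$, $n$, $k$ remain, and they will be chosen in this order. Given $K$, apply Proposition \ref{corr} to $\alpha$ and $W$, and fix $n$ such that $G=G_n^K$ satisfies
\begin{equation}\label{GK}
\|DG-\id-K\,w_n\otimes\alpha\|\leq1 .
\end{equation}
The divergence of a $V$-valued vector field on $\T^d$ equals its divergence along $V$. So the time-$K$ map $\hat G$ of the $V$-valued field $U_n\circ\Pi$ is conservative. It satisfies $\Pi\circ\hat G=G\circ\Pi$ and $D\hat G|_V=DG\circ\Pi$.

Define
$$
\theta=\vartheta\circ u_n\circ G^{-1}\circ\Pi\circ A^{-1}\colon\T^d\to[0,\Theta].
$$
By \eqref{B}, the first and second derivatives of $\theta$ along $V$ tend to zero uniformly as $k\to\infty$. Let $(\hat h_\tau)_{\tau\in[0,1]}$ be the conservative isotopy generated by the $V$-valued fields
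$$
\hat Z_\tau(y)=\curl_V\big[\theta(y)\,\Xi_{\tau\theta(y)}(\Pi y)\big],
$$
where $\curl_V$ is the curl along $V$. Put $\hat h=\hat h_1$. For $\xi$ in a fixed bounded subset of $V$, the difference
$$
\hat Z_\tau(y+\xi)-\theta(y)\,(\curl\Xi_{\tau\theta(y)})(\Pi y+\xi)
$$
tends to zero in the $C^1$ norm with respect to $\xi$, uniformly in $y$ and $\tau$. For fixed $y$ the second field generates the isotopy $\tau\mapsto h_{\tau\theta(y)}$. Continuous dependence for ordinary differential equations therefore gives
\begin{equation}\label{frozen}
\Pi\hat h_\tau(y)=h_{\tau\theta(y)}(\Pi y)+o(1),\qquad D\hat h_\tau(y)|_V=Dh_{\tau\theta(y)}(\Pi y)+o(1)
\end{equation}
as $k\to\infty$, uniformly in $y$ and $\tau$.

Set $f=\hat h\circ A\circ\hat G$. This diffeomorphism is smooth and conservative. It has a lift $\tilde f$ with $\tilde f(x)-Ax\in V$ for all $x$. Hence $Df$ preserves $V$ and acts as $A$ on $\R^d/V$.

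\smallskip
\textbf{Step 4: The splitting of $V$.}
For $x\in\T^d$ put $y=A\hat G(x)$ and $s=u_n(\Pi x)$, so that $\theta(y)=\vartheta(s)$. By \eqref{B} and \eqref{frozen},
\begin{equation}\label{DfV}
\mu^{-1}Df(x)|_V=Dh_{\vartheta(s)}(\Pi y)\,B\,DG(\Pi x)+o(1)\qquad(k\to\infty).
\end{equation}
Let $Y(x)=Dh_{\vartheta(s)}(\Pi y)\,BW(\Pi x,s)$. By \eqref{return}, \eqref{GK}, \eqref{frozen} and \eqref{DfV}, there is a constant $C\geq 1$, independent of $K$, $n$ and $k$, such that for all large $k$
$$
Df(x)|_V=\mu K\big(Y(x)\otimes\alpha_{\Pi x}+R(x)\big),
$$
with $|Y|,|\alpha|\leq C$, $\alpha_{\Pi f(x)}(Y(x))\geq1/C$ and $\|R\|\leq C/K$. Let $C'=8C^4$, and fix $K$ so that
$$
K/C'>\max\{CC',\ b_1e^{L+1}\}.
$$
Proposition \ref{cone} gives a continuous $Df$-invariant splitting $V=E\oplus F$, with $\dim F=1$, such that at every point
\begin{equation}\label{EF}
\|Df|_E\|\leq CC'\mu<\mu K/C'\leq\|Df|_F\| .
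\end{equation}
By \eqref{DfV} there is also $C_1$, independent of $k$, such that
\begin{equation}\label{twosided}
C_1^{-1}\mu|\xi|\leq|Df\,\xi|\leq C_1\mu|\xi|\qquad\text{for all }\xi\in V .
\end{equation}

\smallskip
\textbf{Step 5: The splitting of $\R^d$.}
For $j\geq4$ we have $Df(x)e_j=\nu_je_j+z_j(x)$ with $z_j(x)\in V$. We look for a continuous $\sigma_j\colon\T^d\to V$ such that the field $\hat e_j=e_j+\sigma_j$ satisfies $Df\,\hat e_j=\nu_j\,\hat e_j\circ f$. The equation is
$$
z_j+Df\,\sigma_j=\nu_j\,\sigma_j\circ f .
$$
Let $k$ be large. If $j\in J^u$, the map $\sigma\mapsto\nu_j^{-1}(z_j+Df\,\sigma)\circ f^{-1}$ is a contraction of $C^0(\T^d,V)$, by \eqref{rates} and \eqref{twosided}. If $j\in J^c\cup J^s$, the same is true of $\sigma\mapsto(Df|_V)^{-1}(\nu_j\,\sigma\circ f-z_j)$. In both cases the fixed point is a solution. Put
$$
E^s=\spn(\hat e_j)_{j\in J^s},\qquad E^c=E\oplus\spn(\hat e_j)_{j\in J^c},\qquad E^u=F\oplus\spn(\hat e_j)_{j\in J^u}.
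$$
Take the continuous metric which agrees with the given one on $E$ and on $F$, makes the $\hat e_j$ unit vectors, and makes $E$, $F$ and the $\hat e_j$ mutually orthogonal. By \eqref{rates}, \eqref{EF} and \eqref{twosided}, for large $k$ the inequalities of partial hyperbolicity hold and $E^c$ is uniformly expanded. This persists for a nearby smooth metric. So $f$ is Anosov and belongs to $Ph_{d_s,d_u}(\T^d)$. At every regular point, for large $k$,
$$
\sum_{i=1}^{d_u}\lambda_i^u(f,x)-\sum_{i=1}^{d_u}\lambda_i(A)\geq\log\frac{\mu K}{C'}-\log\nu_1\geq L,
$$
because $\nu_1/\mu\to b_1$.

Finally, let $\hat G_\tau$ be the time-$\tau K$ map of $U_n\circ\Pi$. The conservative maps $\hat h_\tau\circ A\circ\hat G_\tau$, $\tau\in[0,1]$, join $A$ to $f$. By \eqref{frozen} they all satisfy \eqref{twosided}, after enlarging $C_1$. For large $k$ each of them therefore expands $V$ and has invariant fields $\hat e_j$ as above, so it is Anosov. \qed

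\subsection{Proof of Theorem \ref{thB}}

We now use \eqref{path} with the standard basis of $\R^3$. Since $g$ has zero mean, there is a smooth $\Psi\colon S^{15}\to\R^2\times\{0\}$ with
$$
\dot\Psi=(\re g,\im g,0)=|g|\,v(\psi).
$$
Write $\T^d=\T^3\times\T^3\times\T^{d-6}$. For $i\in\{1,2\}$ let $i'=3-i$, let $p_i$ be the projection to the $i$-th factor, and let $\iota_i\colon\R^3\to\R^d$ be the inclusion of that factor. Put $\alpha_i=p_i^*\alpha$ and consider the groups
$$
\mathcal G_i=\big\{Q\in GL(d,\Z):\ p_i\circ Q=p_i,\ \ Q=\id\text{ on }\iota_{i'}(\R^2\times\{0\})\big\}.
$$

\begin{proposition}\label{block}
Let $Q\in\mathcal G_i$. There are smooth conservative diffeomorphisms $f_{Q,n}$, isotopic to $Q$, such that
$$
Df_{Q,n}^{\pm1}(x)=n\big(Y_n^\pm(x)\otimes(\alpha_i)_x+O(n^{-1/2})\big).
$$
Here $Y^\pm_n(x)$ is a tangent vector at $f_{Q,n}^{\pm1}(x)$, continuous in $x$ and bounded independently of $n$, and $|\alpha_{i'}(Y_n^\pm)|\geq1$.
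\end{proposition}

\begin{proof}
For $s\in S^{15}$, let $H_s$ act as $h_{\psi(s)}$ on the factor $i'$ and trivially on the other two factors. For $\mu>0$ put
$$
T_s(x)=Qx+\mu\,\iota_{i'}\Psi(s),\qquad\Gamma_s^\pm=H_s\circ T_s^{\pm1}\circ H_s^{-1}.
$$
Since $Q\in\mathcal G_i$, we have $T_s^{-1}(x)=Q^{-1}x-\mu\,\iota_{i'}\Psi(s)$. Differentiate $\Gamma^\pm_s(x)$ along the circles $e^{it}s$. The terms in which the derivative falls on $H_s$ or $H_s^{-1}$ are bounded independently of $\mu$. Hence
$$
\dot\Gamma^\pm_s(x)=\pm\mu\,|g(s)|\;\iota_{i'}\big[(h_{\psi(s)})_*v(\psi(s))\big]\big(p_{i'}\Gamma_s^\pm(x)\big)+O(1)\qquad(\mu\to\infty).
$$
By \eqref{positive} we can fix $\mu$ so that $|\alpha_{i'}(\dot\Gamma_s^\pm(x))|\geq1$ for all $s$ and $x$.

The maps $\Gamma_s^+$ and $\Gamma_s^-$ are inverse to each other. They preserve each fiber of $p_i$ and its volume. So
$$
f_{Q,n}(x)=\Gamma^+_{u_n(p_ix)}(x)
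$$
is a conservative diffeomorphism, with inverse $x\mapsto\Gamma^-_{u_n(p_ix)}(x)$. Replacing $\psi$ and $\Psi$ by $\tau\psi$ and $\tau\Psi$, $\tau\in[0,1]$, gives an isotopy to $Q$. The formula for the derivatives follows from the chain rule as in \eqref{chain}, with $Y_n^\pm(x)=\dot\Gamma^\pm_{u_n(p_ix)}(x)$.
\end{proof}

The groups $\mathcal G_1$ and $\mathcal G_2$ generate $GL(d,\Z)$. Indeed, the elementary transformation $x_a\mapsto x_a+x_b$ lies in $\mathcal G_i$ if the index $a$ is not in the factor $i$ and the index $b$ is not in the factor $i'$. So it lies in $\mathcal G_1\cup\mathcal G_2$ whenever $a$ and $b$ belong to different factors. The other elementary transformations are commutators of these, and the reflection $x_6\mapsto-x_6$ lies in $\mathcal G_1$.

Inserting identity matrices if necessary, write $A=Q_N\cdots Q_1$, where $N\geq2$ is even, $Q_j\in\mathcal G_1$ for odd $j$ and $Q_j\in\mathcal G_2$ for even $j$. Then
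$$
f=f_{Q_N,n}\circ\cdots\circ f_{Q_1,n}
$$
is conservative and isotopic to $A$. We multiply the derivatives, using the rule $(Y'\otimes\alpha')(Y\otimes\alpha)=\alpha'(Y)\,Y'\otimes\alpha$ and the fact that the two groups alternate. This gives
$$
Df=n^N\big(Y^+\otimes\alpha_1+O(n^{-1/2})\big),\qquad Df^{-1}=n^N\big(Y^-\otimes\alpha_2+O(n^{-1/2})\big),
$$
where the $Y^\pm$ are bounded independently of $n$, $|\alpha_1(Y^+)|\geq1$ and $|\alpha_2(Y^-)|\geq1$.

For large $n$, Proposition \ref{cone} applies to $f$ and to $f^{-1}$. We get continuous invariant splittings $E^{cs}\oplus E^u$ and $E^{cu}\oplus E^s$, with $\dim E^u=\dim E^s=1$, and a constant $C$ independent of $n$ such that at every point
$$
\|Df|_{E^u}\|,\ \|Df^{-1}|_{E^s}\|\geq n^N/C,\qquad\|Df|_{E^{cs}}\|,\ \|Df^{-1}|_{E^{cu}}\|\leq Cn^{N-1/2}.
$$
Take $n$ with $n^N/C>\max\{Cn^{N-1/2},e^L\}$. A vector outside $E^{cs}$ grows under forward iteration, so $E^s\subset E^{cs}$. In the same way $E^u\subset E^{cu}$. Therefore $T\T^d=E^s\oplus E^c\oplus E^u$ with $E^c=E^{cs}\cap E^{cu}$. The displayed bounds show that this splitting is partially hyperbolic and has the required rates. \qed

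\subsection{Proof of Theorem \ref{thC}}

We do not assume that $E^c$ integrates to a foliation. We will find enough center curves which the conjugacy to $A$ sends to parallel straight lines. Invariance under a dense group of translations has been used to straighten invariant foliations before, see \cite{GS}.

Let $E^-\oplus E^+$ be the Anosov splitting of $f$, and let $W^+$ and $W^u$ be the foliations tangent to $E^+$ and $E^u$. We have $E^s\subset E^-$ and $E^u\subset E^+$. Since $d_c=1$, after replacing $f$ by $f^{-1}$ if necessary, we have $E^-=E^s$. Then $E^+=E^c\oplus E^u$, by uniqueness of dominated splittings with given dimensions.

By the theorem of Franks and Manning \cite{Fr,Ma}, $A$ is hyperbolic, with splitting $E_A^-\oplus E_A^+$ of the same dimensions, and $f$ is conjugate to $A$ by a homeomorphism homotopic to the identity. A $C^2$ conservative Anosov diffeomorphism is ergodic, so Pesin's formula \cite{Pe} and the variational principle give, almost everywhere,
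$$
-\sum_{i=1}^{d_s}\lambda^s_i(f,x)=h_m(f)\leq h_{top}(A)=-\sum_{i=d-d_s+1}^{d}\lambda_i(A).
$$
This is the stable inequality.

For the unstable one we work in $\R^d$ and keep the same letters for the lifts. The conjugacy lifts to a homeomorphism $H$ which commutes with integer translations and satisfies $H\circ f=A\circ H$. It sends the leaves of $W^+$ to the translates of $E_A^+$. Let $X$ be a continuous unit vector field spanning $E^c$. It is invariant under $2\Z^d$. Replacing $f$ by $f^2$, which doubles both sides of the inequality, we may assume that $Df$ preserves the orientation given by $X$.

A \emph{center path} is a path $\gamma\circ\ell\colon[0,1]\to\R^d$, where $\gamma$ is an integral curve of $X$ and $\ell$ is continuous and nondecreasing. Subpaths, concatenations and images under $f^{\pm1}$ of center paths are center paths. Each center path lies in a leaf of $W^+$, since the lengths of its backward iterates tend to zero. We need two more facts.

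\begin{enumerate}
\item[(a)] \emph{The endpoints of a nonconstant center path lie on different leaves of $W^u$.} Otherwise, iterating backwards, we would find an arbitrarily short center arc and an arbitrarily short arc in $W^u$ with the same endpoints. Their common chord would be nonzero and almost parallel to both $E^c$ and $E^u$, which is impossible.

\item[(b)] \emph{Suppose that $\gamma_j\circ\ell_j\to c$ uniformly, where the $\gamma_j$ are unit speed $C^1$ curves with $\sup|\gamma_j'-X\circ\gamma_j|\to0$ and the $\ell_j$ are continuous and nondecreasing. Then $c$ is a center path.} Indeed, normalize $\ell_j(0)=0$. Near any point of $c$, some linear function increases with speed at least $1/2$ along $\gamma_j$ for all large $j$. So the $\ell_j$ are bounded and equicontinuous, and the Arzel\`a--Ascoli theorem applies to $\ell_j$ and $\gamma_j$.
\end{enumerate}

\textbf{Claim 1:} If $c$ is a center path and $b\in\R^d$, then $c^b=H^{-1}(H\circ c+b)$ is a center path.

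\begin{proof}[Proof of Claim 1]
The set of those $b$ for which this holds for every $c$ is stable under addition and contains $2\Z^d$. It is closed, by (b). The stable leaves of $A$ are dense in the torus, so $E_A^-+2\Z^d$ is dense in $\R^d$. It is therefore enough to treat $b\in E_A^-$. We may assume that $c$ is a regular $C^1$ curve.

We have $H\circ f^n\circ c^b=H\circ f^n\circ c+A^nb$, and $H^{-1}$ is uniformly continuous. So $\sup_t|f^nc^b(t)-f^nc(t)|\to0$. The path $f^nc^b$ lies in one leaf of $W^+$. As $f$ is $C^2$, the local leaves of $W^+$ are uniformly $C^2$. For large $n$ we can thus define $c_n(t)$ as the point nearest to $f^nc(t)$ in the local leaf through $f^nc^b(t)$. The derivative of the nearest point projection approaches the orthogonal projection to $E^+$ as the distance to the leaf tends to zero. Hence $c_n$ is a regular $C^1$ curve in that leaf, whose unit tangent differs from $X$ by $o(1)$. Also, the leafwise distance from $c_n(t)$ to $f^nc^b(t)$ is $o(1)$.

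Since $f^{-1}$ contracts the leaves of $W^+$, the curves $f^{-n}c_n$ converge uniformly to $c^b$. They are tangent to $E^c\oplus E^u$, and $E^u$ dominates $E^c$, so their unit tangents still differ from $X$ by $o(1)$. Now apply (b).
\end{proof}

\textbf{Claim 2:} There is an eigenvector $e\in E_A^+$ of $A$ such that $t\mapsto H^{-1}(z+tre)$, $t\in[0,1]$, is a center path for all $z\in\R^d$ and $r\geq0$.

\begin{proof}[Proof of Claim 2]
Let $\mathcal K$ be the set of $\xi\in E_A^+$ for which $t\mapsto H^{-1}(t\xi)$ is a center path. By Claim 1, the same then holds for $t\mapsto H^{-1}(z+t\xi)$ and every $z$. So $\mathcal K$ is a cone. It is $A$-invariant, and it is closed by (b). It is convex, because the segment from $0$ to $\xi+\xi'$ is a uniform limit of staircases with steps $\xi/j$ and $\xi'/j$. It contains no line, because by (a) no nonconstant center path is closed.

To see that $\mathcal K\neq\{0\}$, take a nonconstant center path $c$, which exists by Peano's theorem. For large $j$, stop $H\circ c$ when it first reaches distance $1/j$ from its starting point. Its displacement is then $\xi_j/j$, with $\xi_j\in E^+_A$ and $|\xi_j|=1$. Concatenate $j$ translates of this piece, starting at $0$. By Claim 1 the result is the image under $H$ of a center path, and it stays within $2/j$ of $t\mapsto t\xi_j$. By (b), every accumulation point of the $\xi_j$ lies in $\mathcal K$.

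The cone $\mathcal K$ thus has a nonempty compact convex base, and Brouwer's theorem gives an eigenvector of $A$ in $\mathcal K$.
\end{proof}

Let $\bar A$ be the expanding map induced by $A$ on the $d_u$-dimensional space $\R^d/(E_A^-\oplus\R e)$. Choose a norm on this space with $\|\bar A^{-1}\|\leq1$, and let $\bar H$ be the composition of $H$ with the quotient map. Then $\bar H\circ f=\bar A\circ\bar H$ and
\begin{equation}\label{det}
\log|\det\bar A|\leq\sum_{i=1}^{d_u}\lambda_i(A).
\end{equation}
If $y\in W^u(x)$ and $\bar H(x)=\bar H(y)$, then $H(y)-H(x)\in\R e$, and so $x=y$ by Claim 2 and (a). That is, $\bar H$ is injective on each leaf of $W^u$.

Let $\rho^u$ be the distance along $W^u$ and $M=\max\|Df\|$. By compactness modulo $\Z^d$, there is $\delta>0$ such that $|\bar H(x)-\bar H(y)|\geq\delta$ whenever $1/M\leq\rho^u(x,y)\leq1$. The same inequality holds whenever $\rho^u(x,y)\geq1$, because some backward iterate of such a pair is at distance in $[1/M,1]$, and $\|\bar A^{-1}\|\leq1$.

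Let $D$ be a unit ball in a leaf of $W^u$. The map $\bar H$ sends a maximal $1$-separated subset of $f^n(D)$, for the distance $\rho^u$, injectively to a $\delta$-separated subset of $\bar A^n\bar H(D)$. The $\delta$-neighborhood of $\bar A^n\bar H(D)$ lies in the image under $\bar A^n$ of the $\delta$-neighborhood of $\bar H(D)$. Comparing volumes, the subset has $O(|\det\bar A|^n)$ points. Unit balls in the leaves of $W^u$ have bounded volume, so
$$
\int_D\big|\det Df^n|_{E^u}\big|\,d\vol=\vol(f^n(D))=O(|\det\bar A|^n).
$$
By Markov's inequality and the Borel--Cantelli lemma,
$$
\limsup_{n\to\infty}\frac1n\log\big|\det Df^n|_{E^u(x)}\big|\leq\log|\det\bar A|
$$
for almost every $x\in D$ with respect to the leaf volume. As in \cite{CT}, we finish with the absolute continuity of $W^u$ for $C^2$ diffeomorphisms \cite{BP}: a measurable set which has zero volume in every leaf has zero Lebesgue measure. Together with \eqref{det}, this proves the unstable inequality. \qed

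\end{document}
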